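# Fourier matrices for all families of $G(d,d,n)$ from quantum general linear groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lacabanne categorified the modular datum of every family of unipotent characters of $G(d,1,n)$. We extend this to every family of the other spetsial imprimitive series, $G(d,d,n)$. In this series a symbol with cyclic symmetry labels several characters. We compute the full $S$-matrix in closed form, including the entries that separate these characters. They are given by the Fourier transforms of the groups $G(d/s,d/s,n/s)$. For both series we also determine exactly which families have non-negative structure constants after sign changes.

## 1. Introduction

### 1.1. Previous results

Malle [Ma] defined unipotent characters, families, Fourier transforms and Frobenius eigenvalues for $G(d,1,n)$ and $G(d,d,n)$.

For $G(d,1,n)$, Cuntz [Cu] proved that the Verlinde structure constants are integers. Bonnafé and Rouquier [BR] categorified the case $n=1$, and Lacabanne [La1] categorified all families. Lacabanne also settled Cuntz's positivity conjecture for a single exterior power of the character table of $\mathbb Z/d$.

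For $G(d,d,n)$, the Weyl groups and the dihedral groups are understood; see [Lu, RT]. Beyond these, the best result I know is due to Lacabanne, Tubbenhauer and Vaz [LTV]. For $d\ge n$ they categorify one family of $G(d,d,n)$, the analogue of the dihedral middle cell.

We treat all families, for all $d$ and $n$. Twisted forms and exceptional groups are not considered.

### 1.2. Malle's data

Fix $d\geq2$ and put $q=e^{-\pi i/d}$, $z=q^2$ and $G=\mathbb Z/d$. When an order is needed, we identify $G$ with $\{0,\dots,d-1\}$.

A family is determined by the multiset of entries of its symbols. Let $n_1,\dots,n_r\in\{1,\dots,d\}$ be the multiplicities of the distinct entries. Then
$$n_1+\dots+n_r=md+\delta,$$
with $\delta=1$ for $G(d,1,n)$ and $\delta=0$ for $G(d,d,n)$. If all $n_i=d$, one gets only one-element families. **We assume that some $n_i<d$.**

Let $\Psi$ be the set of tuples $f=(f_1,\dots,f_r)$ with $f_i\subset G$ and $|f_i|=n_i$. Here $f_i$ is the set of rows containing the $i$-th entry. Put
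$$\deg f=\sum_i\sum_{a\in f_i}a-m\binom d2\in \mathbb Z/d,\qquad \Xi=\{f\in\Psi:\deg f=0\}.$$
The elements of $\Xi$ are the symbols of the family. With $P_1=(z^{ab}/\sqrt d)_{a,b\in G}$, define
$$P_{f,g}=(\det P_1)^{-m}\prod_i\det\big((P_1)_{f_i,g_i}\big),\qquad
\operatorname{Fr}(f)=e^{\pi i m(1-d^2)/6}\prod_i\prod_{a\in f_i}q^{a^2+da}.$$
These are Malle's Fourier kernel and Frobenius eigenvalues; compare [Cu, §3]. We have omitted a conjugation of $P$ by a diagonal sign matrix, which does not affect the existence of a categorification.

Call $f\in\Xi$ an *interval symbol* if each $f_i$ has the form $\{p_i,\dots,p_i+n_i-1\}$ modulo $d$. Interval symbols exist: cut $0,1,\dots,md+\delta-1$ into consecutive blocks of lengths $n_i$. Fix any interval symbol $o$. It will label the unit.

**The case $\delta=1$.** The family is $\mathcal I=\Xi$. Its matrices are $\mathbb S=\sqrt d\,(P_{f,g})_{f,g\in\Xi}$ and $\mathbb T=\operatorname{diag}(\operatorname{Fr}(f))$.

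**The case $\delta=0$.** The group $G$ acts on $\Psi$ by simultaneous translation $f\mapsto f+k$, and it preserves $\Xi$. Write $G_f$ for the stabilizer of $f$, and note that $G_o=0$. Choose a set $\Omega\ni o$ of representatives of $\Xi/G$. The symbol $f$ labels $|G_f|$ unipotent characters, so the family is
$$\mathcal I=\{(f,\chi):f\in\Omega,\ \chi\in\widehat{G_f}\},\qquad \mathbb T_{(f,\chi)}=\operatorname{Fr}(f).$$
Malle's transform on symbols gives the matrix
$$\mathbb S^0_{(f,\chi),(g,\psi)}=\frac{d}{|G_f||G_g|}P_{f,g}.$$
If all stabilizers are trivial, this is the Fourier matrix. Otherwise it has repeated rows and specifies the transform only on functions independent of $\chi$. This suffices for unipotent degrees and fake degrees. To obtain a modular datum, however, one must complete the transform on the orthogonal complement of these functions. Completing it by the identity fails in general (Example 9.2).

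Here is the completion we use. Suppose that $h\in G$ has order $s$ and fixes $f$. Let $f/h$ be the image of $f$ in $G/\langle h\rangle=\mathbb Z/(d/s)$. It is a symbol for the data $(d/s;\,n_1/s,\dots,n_r/s)$, whose kernel we denote by $P^{(h)}$. Define
$$\boxed{\ \mathbb S_{(f,\chi),(g,\psi)}=\frac{d}{|G_f||G_g|}\sum_{h\in G_f\cap G_g}\overline{\chi(h)}\,\psi(h)\,P^{(h)}_{f/h,\,g/h}.\ }\tag{1}$$
The term $h=0$ is $\mathbb S^0$, and the other terms kill all functions independent of the character label. So $\mathbb S$ extends Malle's transform. It agrees with $\mathbb S^0$ in every entry for which $|G_f|$ and $|G_g|$ are coprime.

### 1.3. New results

A braided fusion category is *slightly degenerate* if its symmetric centre is $\mathrm{sVec}$. We write $\Pi$ for the odd line. Following [La1, La2], a *categorification* of $(\mathcal I,o,\mathbb S,\mathbb T)$ is a slightly degenerate braided pivotal fusion category such that:

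* $\dim\Pi=-1$ and $\theta_\Pi=1$;
* the simple objects are $M_x$ and $M_x\otimes\Pi$ for $x\in\mathcal I$, with $M_o=\mathbf 1$;
* $S_{M_x,M_y}:=\operatorname{Tr}(c_{M_y,M_x}c_{M_x,M_y})=\mathbb S_{x,y}/\mathbb S_{o,o}$ and $\theta_{M_x}=\mathbb T_x/\mathbb T_o$.

Adjoining an odd isomorphism $\Pi\cong\mathbf 1$ gives a non-degenerate superfusion category, as in [La1]. Conjugating $\mathbb S$ by signs amounts to exchanging some $M_x$ with $M_x\otimes \Pi$.

**Theorem A.** *Consider any family of $G(d,d,n)$.*

1. *The matrix (1) is symmetric and unitary. It satisfies $\mathbb S^4=(\mathbb S\mathbb T)^3=1$ and $\mathbb S^2\mathbb T=\mathbb T\mathbb S^2$.*
2. *The datum $(\mathcal I,o,\mathbb S,\mathbb T)$ has a categorification $\mathcal F$, constructed from the quantum groups of $\mathfrak{gl}_{n_1},\dots,\mathfrak{gl}_{n_r}$.*
3. *All $\mathbb S_{o,t}$ are non-zero, and the numbers*
$$N_{x,y}^w=\sum_{t\in\mathcal I}\frac{\mathbb S_{x,t}\mathbb S_{y,t}\overline{\mathbb S_{w,t}}}{\mathbb S_{o,t}}$$
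*are integers. Their absolute values are also the structure constants of an associative ring.*

An intermediate step of the construction recovers Lacabanne's theorem for $G(d,1,n)$. We denote the resulting category by $\mathcal F$ in that case too.

**Theorem B.** *For a family of $G(d,1,n)$ or $G(d,d,n)$, the following are equivalent.*

1. *There are signs $\sigma_x$ with $\sigma_x\sigma_y\sigma_wN_{x,y}^w\ge0$ for all $x,y,w$.*
2. *$\mathcal F\simeq\mathcal F^{\rm ev}\boxtimes\mathrm{sVec}$ for a non-degenerate braided fusion category $\mathcal F^{\rm ev}$.*
3. *Either $d$ is odd, or all the multiplicities $n_i$ smaller than $d$ have the same parity.*

### 1.4. Method and credit

We start from a variant of Lacabanne's category and apply the modularization of Bruguières and Müger [Br, Mü] to a cyclic group of invertible objects. This group has fixed points, and the main task is to compute the $S$-matrix on their summands.

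Formula (1) has the shape of the fixed point resolution formula proposed in conformal field theory by Fuchs, Schellekens and Schweigert [FSS]; see also [Ba]. We do not assume that formula. We determine the action of the stabilizers on multiplicity spaces using the equality case of the Perron–Frobenius theorem, an argument going back to Wielandt [Wi]. The elementary identity (13) below also underlies the fixed point factorization of Gannon and Walton [GW].

## 2. Linear algebra

Consider the representation
$$V=\det{}^{-m}\otimes\Lambda^{n_1}\mathbb C^d\otimes\dots\otimes\Lambda^{n_r}\mathbb C^d$$
of $GL_d$. It has an orthonormal basis $(v_f)_{f\in\Psi}$ of tensor products of increasing wedges. Let $V_0$ be the span of the $v_f$ with $f\in\Xi$.

On $\mathbb C^d$, with basis $(v_a)_{a\in G}$, put
$$T_1v_a=q^{a^2+da}v_a,\qquad R_1v_a=v_{a+1},\qquad Z_1v_a=z^av_a.$$
Let $P,T,R,Z$ be the operators on $V$ induced by $P_1,T_1,R_1,Z_1$. Then $P$ is symmetric and unitary, with entries $P_{f,g}$. Since $\det T_1=e^{\pi i(d^2-1)/6}$, we have
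$$Tv_f=\operatorname{Fr}(f)v_f,\quad Zv_f=z^{\deg f}v_f,\quad Rv_f=\pm v_{f+1},\quad PR=ZP,\quad RP=PZ^{-1}.\tag{2}$$

*In the rest of this section, $\delta=0$.* Scalar matrices then act trivially on $V$.

The matrix $P_1^2$ is the permutation $a\mapsto-a$, so it commutes with $T_1$. Completing the square gives
$$(P_1T_1^{-1}P_1)_{a,b}=\frac1d\,q^{(a+b)^2+d(a+b)}\sum_{c\in G}q^{-c^2-dc}.$$
Thus $P_1T_1^{-1}P_1$ is proportional to $T_1P_1T_1$. On $V$ we obtain
$$P^4=1,\qquad P^2T=TP^2,\qquad PT^{-1}P=TPT,\tag{3}$$
and hence $(PT)^3=1$. Directly from the definition,
$$\operatorname{Fr}(f+1)=z^{\deg f}\operatorname{Fr}(f).\tag{4}$$

Let $\Gamma\le G$ be the subgroup of order $\gcd(d,n_1,\dots,n_r)$. It contains every $G_f$ with $f\in\Psi$, and it has a fixed point in $\Psi$.

When $h\in\Gamma$ of order $s$ is fixed, a prime will refer to the reduced data
$$d'=d/s,\qquad n_i'=n_i/s,\qquad m'=m,\qquad z'=z^s.$$
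The map $f\mapsto f'=f/h$ is a bijection from the fixed set $\Psi^h$ onto $\Psi'$.

**Lemma 2.1.** *For $f\in\Psi^h$ we have*
$$R^hv_f=v_f,\qquad \deg f=s\deg f',\qquad \operatorname{Fr}(f)=\operatorname{Fr}'(f').$$
*In particular, $f\in\Xi$ if and only if $f'\in\Xi'$.*

*Proof.* Translation by $h$ permutes $f_i$ with sign $(-1)^{n_i-n_i'}$, and $\det R_1^h=(-1)^{d-d'}$. Since $\sum_i(n_i-n_i')=m(d-d')$, the signs cancel.

For the second equality, subtract the identities
$$\sum_i\sum_{a\in f_i}a=s\sum_i\sum_{a\in f_i'}a+md'^2\binom s2,\qquad m\binom d2=sm\binom{d'}2+md'^2\binom s2.$$

For the third, let $B_2(x)=x^2-x+\frac16$. Then
$$\operatorname{Fr}(f)=\exp\Big(\frac{\pi im}6-\pi i d\sum_j\sum_{a\in f_j}B_2(a/d)\Big).$$
Now apply the distribution relation $\sum_{k=0}^{s-1}B_2((x+k)/s)=B_2(x)/s$. ∎

Let $W\subset V$ be the space of vectors fixed by $R$ and $Z$. By Lemma 2.1 it has the orthogonal basis
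$$w_f=\sum_{k\in G/G_f}R^kv_f\qquad(f\in\Omega).$$
By (2) and (4), $W$ is stable under $P$ and $T$, and
$$Pw_g=\frac d{|G_g|}\sum_{f\in\Omega}P_{f,g}\,w_f,\qquad Tw_f=\operatorname{Fr}(f)w_f.\tag{5}$$

Let $K$ be the space with orthonormal basis $[f,\chi]$, for $(f,\chi)\in\mathcal I$. For $f\in\Omega$ and $h\in G_f$ put
$$x_{f,h}=\frac1{|G_f|}\sum_{\chi\in\widehat{G_f}}\overline{\chi(h)}\,[f,\chi],\qquad\text{so that}\qquad [f,\chi]=\sum_{h\in G_f}\chi(h)x_{f,h}.$$
Let $K_h$ be the span of the $x_{f,h}$ for fixed $h$. Then $K=\bigoplus_{h\in\Gamma}K_h$ is an orthogonal decomposition. Define isomorphisms
$$\iota_h:K_h\to W',\qquad x_{f,h}\mapsto w_{f'}.$$
The orbits of $f$ and $f'$ both have $d/|G_f|$ elements. So $\iota_h$ multiplies squared norms by $d$. Moreover, by (5) for the reduced data, definition (1) says precisely that
$$\mathbb S=\bigoplus_{h\in\Gamma}\iota_h^{-1}P^{(h)}\iota_h.\tag{6}$$
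By Lemma 2.1, $\iota_h$ carries $\mathbb T$ to $T'$.

**Proof of Theorem A(1).** Unitarity and the relations follow from (6) and (3). Symmetry follows from (1), because $P^{(h)}=P^{(-h)}$ is symmetric. ∎

## 3. Categorical preliminaries

We use [EGNO] for general facts. Call a ribbon fusion category over $\mathbb C$ *positive* if its simple objects have positive dimensions. Write $\dim^+$, $\theta^+$ and $S^+$ for its dimensions, twists and traces of double braidings.

A *charge* is a function $\kappa$ from simple objects to roots of unity such that $\kappa(U)=\kappa(X)\kappa(Y)$ whenever $U$ occurs in $X\otimes Y$. Multiplying the spherical structure by $\kappa$ gives a pivotal structure with
$$\dim X=\kappa(X)\dim^+X,\qquad\theta_X=\kappa(X)\theta_X^+,\qquad S_{X,Y}=\kappa(X)\kappa(Y)S^+_{X,Y}.$$
For simple $X$, the map $\omega_X:Y\mapsto S_{Y,X}/\dim X$ is a character of the Grothendieck ring. For simple $Y$, its value is $\kappa(Y)$ times the scalar by which a loop labelled $Y$ around $X$ acts on $X$.

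**Lemma 3.1.** *There is a scalar $\tau$ such that, for all simple $X$ and $X'$,*
$$\sum_Y S_{X,Y}\,\theta_Y^{-1}S_{Y,X'}=\tau\,\theta_XS_{X,X'}\theta_{X'}.$$

*Proof.* The balancing identities for the braiding and for its reverse give, after inserting $\kappa$,
$$\theta_X\theta_YS_{X,Y}=\sum_U[X\otimes Y:U]\,\theta_U\dim U,$$
$$S_{X,Y}=\theta_X\theta_Y\sum_U[X\otimes U:Y]\,\theta_U^{-1}\dim U.$$
The second identity implies $\sum_YS_{X,Y}\theta_Y^{-1}\dim Y=\tau\theta_X\dim X$, where $\tau=\sum_U\theta_U^{-1}(\dim U)^2$. Since $\omega_Y$ is a character,
$$S_{X,Y}S_{X',Y}=\dim Y\sum_U[X\otimes X':U]\,S_{U,Y}.$$
So the left side of the lemma equals $\tau\sum_U[X\otimes X':U]\,\theta_U\dim U$. Apply the first identity. ∎

We also need two known results.

**Modularization** [Br, Mü, KO]. Let $H$ be a group of transparent invertible objects of a positive category $\mathcal C$, all with $\theta^+=1$. Their direct sum $A$ is a commutative algebra, a copy of the group algebra of $H$. The category $\mathcal C_A$ of left $A$-modules is a positive category. The functor $\Phi=A\otimes-:\mathcal C\to\mathcal C_A$ is a faithful ribbon functor, and every module is a summand of some $\Phi(X)$. If $H$ acts freely on the simple objects, then $\Phi$ sends simple objects to simple objects and identifies exactly those in the same orbit.

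A charge that is trivial on $H$ descends to $\mathcal C_A$. Indeed, the constituents of a simple module lie in one orbit, and $M\otimes_AM'$ is a quotient of $M\otimes M'$.

**Slight degeneracy** [La2, Theorem 3.7]. In a slightly degenerate braided pivotal fusion category with $\dim\Pi=-1$ and $\theta_\Pi=1$, the restriction of $S$ to representatives of the pairs $\{X,X\otimes\Pi\}$ is invertible.

We write $K^-(\mathcal C)=\mathbb C\otimes\operatorname{Gr}(\mathcal C)/([\Pi]+1)$.

## 4. A category with Grothendieck group $V$

### 4.1. One factor

In this subsection fix $1\le n\le d$ and $p\in\mathbb Z$. Let $\mathcal V_n$ be the semisimplified category of tilting modules of quantum $\mathfrak{sl}_n$ at $q$, with $q^{1/n}=e^{-\pi i/(nd)}$. It is a positive category, equal to $\mathrm{Vec}$ if $n=1$ or $n=d$.

Let $\mathcal P_n$ be the positive category of $\mathbb Z/2nd$-graded vector spaces with braiding $(-1)^{kl}q^{kl/n}$ on $\mathbb C_k\otimes\mathbb C_l$. Let $\mathcal U_n\subset\mathcal V_n\boxtimes\mathcal P_n$ be the fusion subcategory with simple objects
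$$L(\lambda)\boxtimes\mathbb C_{\lambda_1+\dots+\lambda_n},\qquad \lambda\in\mathbb Z^n,\quad\lambda_1\ge\dots\ge\lambda_n\ge\lambda_1-(d-n).$$
This is a finite version of the quantum $\mathfrak{gl}_n$ category of [La1], with the braiding changed by a sign.

Denote this simple object by $X(a)$, where $a_j=\lambda_{n+1-j}+j-1+p$. The labels are the *admissible* sequences $a_1<\dots<a_n<a_1+d$, taken modulo simultaneous translation by $2d$. The unit has label $u=(p,\dots,p+n-1)$. Put
$$|a|=\sum_j(a_j-u_j),\qquad c=p+\tfrac{n-1}2.$$
The standard formulas for $\mathcal V_n$ ([BK, Theorem 3.3.20], [La1, §2.5]) give
$$\theta^+_{X(a)}=(-1)^{|a|}q^{\sum_j(a_j-c)^2-\sum_j(u_j-c)^2},\qquad
S^+_{X(a),X(b)}=\frac{\det(q^{2(a_j-c)(b_k-c)})}{\det(q^{2(u_j-c)(u_k-c)})}.$$
With the charge $\kappa(X(a))=q^{2c|a|}$ they become
$$\theta_{X(a)}=\prod_j\frac{q^{a_j^2+da_j}}{q^{u_j^2+du_j}},\qquad S_{X(a),X(b)}=\frac{\det(z^{a_jb_k})}{\det(z^{u_ju_k})}.\tag{7}$$

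Let $E_k$ be the object of highest weight $(1^k,0^{n-k})$. It is understood to be zero when $n=d$ and $0<k<n$. We use two standard fusion rules; see [AS] and [La1, §2.5]. The first is the Pieri rule
$$X(a)\otimes E_k\cong\bigoplus_I X(a+1_I),\tag{8}$$
where $I$ runs over the $k$-subsets of $\{1,\dots,n\}$ for which $a+1_I$ is admissible. The second says that $\varepsilon=X(u_2,\dots,u_n,u_1+d)$ is invertible, with
$$\varepsilon\otimes X(a)\cong X(a_2,\dots,a_n,a_1+d).$$
By (7), tensoring with $\varepsilon$ preserves $\theta$, so $\varepsilon$ is transparent. Also $\kappa(\varepsilon)=\theta^+_\varepsilon=(-1)^{n-1}$. The group generated by $\varepsilon$ has order $2n$. It acts freely on the simple objects, since $\varepsilon$ adds $d$ to $|a|\in\mathbb Z/2nd$.

**Lemma 4.1.** *Let $n<d$, and let $a,b$ be admissible with $a_j\le b_j$ for all $j$. Then one can pass from $a$ to $b$ through admissible sequences, raising one entry by $1$ at each step.*

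*Proof.* Extend both sequences by $a_{j+n}=a_j+d$ and $b_{j+n}=b_j+d$. If $a_j<b_j$ and $a_j$ cannot be raised, then $a_{j+1}=a_j+1\le b_j<b_{j+1}$. Since $n<d$, this cannot happen for $n$ consecutive indices. So, unless $a=b$, some entry with $a_j<b_j$ can be raised. ∎

### 4.2. All factors

Here $\delta$ may be $0$ or $1$. Let
$$\mathcal A=\mathcal U_{n_1}\boxtimes\dots\boxtimes\mathcal U_{n_r}\boxtimes\mathrm{sVec},$$
where the $i$-th factor uses the starting point $p_i$ of the interval $o_i$. On $\mathrm{sVec}$ we take $\dim^+\Pi=1$ and $\theta^+_\Pi=\kappa(\Pi)=-1$.

The objects $\varepsilon_i\otimes\Pi^{n_i-1}$ are transparent and have $\theta^+=\kappa=1$. They generate a group acting freely on the simple objects. Let $\mathcal B$ be the modularization of $\mathcal A$ by this group.

Send the simple object $X(a^1)\boxtimes\dots\boxtimes X(a^r)\boxtimes\Pi^\epsilon$ to
$$\pm(-1)^\epsilon\bigotimes_i\big(v_{a^i_1}\wedge\dots\wedge v_{a^i_{n_i}}\big)\in V,$$
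with one global sign chosen so that $\mathbf 1\mapsto v_o$. The fibres of this map are exactly the orbits of the group. So the simple objects of $\mathcal B$ are $X_f$ and $X_f\otimes\Pi$ for $f\in\Psi$, corresponding to $v_f$ and $-v_f$.

We identify $K^-(\mathcal B)$ with $V$, which thereby becomes a commutative algebra. By (7),
$$S_{X_f,X_g}=P_{f,g}/P_{o,o},\qquad\theta_{X_f}=\operatorname{Fr}(f)/\operatorname{Fr}(o).\tag{9}$$
The grading by $\sum_i|a^i|$ modulo $d$ descends to $\mathcal B$, and $X_f$ has degree $\deg f$. Let $\mathcal B_0$ be the part of degree zero, so that $K^-(\mathcal B_0)=V_0$.

Write $\omega_g=\omega_{X_g}$, so $\omega_g(v_f)=P_{f,g}/P_{o,g}$. Since $P$ is invertible, the $\omega_g$ are linearly independent. Hence $V$ is semisimple and they are all its characters. The vector $P^{-1}v_g$ is a multiple of the primitive idempotent belonging to $\omega_g$.

**Lemma 4.2.** *The characters $\omega_f$ and $\omega_g$ agree on $V_0$ if and only if $g\in f+G$.*

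*Proof.* By (2), $\omega_{f+k}(v_t)=z^{k\deg t}\omega_f(v_t)$. This proves "if". It also shows that $\sum_{k\in G}\omega_{f+k}$ equals $d\,\omega_f$ on $V_0$ and vanishes in the other degrees. So agreement on $V_0$ implies $\sum_k\omega_{f+k}=\sum_k\omega_{g+k}$. Linear independence finishes the proof. ∎

In particular, if $X_g$ is transparent in $\mathcal B_0$, then $g\in o+G$. For $\delta=1$ this forces $g=o$, since $\deg(o+k)=k$. By (9), $\mathcal F:=\mathcal B_0$ is then a categorification of the family. This recovers the theorem of [La1].

### 4.3. Moves

Let $E_{i,k}\in\mathcal B$ be the object $E_k$ of the $i$-th factor, and let $\mathsf E_{i,k}$ be multiplication by its class on $V$. By (8), $\sum_kt^k\mathsf E_{i,k}$ is the operator $\Lambda^{n_i}(1+tR_1)$ on the $i$-th tensor factor. In particular it does not depend on $o$. Since $P_1R_1=Z_1P_1$,
$$\sum_kt^k\omega_g(E_{i,k})=\prod_{b\in g_i}(1+tz^b).\tag{10}$$

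An *$(i,k)$-move* $f\to g$ is a $k$-subset $I\subset f_i$ such that $g_i=(f_i\setminus I)\sqcup(I+1)$ and $g_j=f_j$ for $j\ne i$.

For given $f,g,i,k$ there is at most one such $I$. Indeed, an admissible integer sequence is determined by its set of residues and its sum. So if there is a move, exactly one of $X_g$ and $X_g\otimes\Pi$ occurs in $X_f\otimes E_{i,k}$, with multiplicity one. If there is no move, neither occurs. For a move,
$$(\mathsf E_{i,k})_{g,f}=(-1)^{(n_i-1)\nu},\qquad \nu=\begin{cases}1&\text{if }d-1\in I,\\0&\text{otherwise.}\end{cases}\tag{11}$$
By Lemma 4.1, any element of $\Psi$ can be reached from any other by moves.

For a matrix or a vector, $|\cdot|$ will denote the entrywise absolute value.

**Lemma 4.3.** *Let $g$ be an interval symbol and $w=P^{-1}v_g$. Then $w$ has no zero coordinate, and*
$$|\mathsf E_{i,k}|\,|w|=|\omega_g(E_{i,k})|\,|w|.$$

*Proof.* The statement does not depend on $o$, so take $o=g$. Then $|w_f|=|P_{f,o}|=|P_{o,o}|\dim^+X_f$. The matrix $|\mathsf E_{i,k}|$ represents multiplication by $E_{i,k}$ in $\operatorname{Gr}(\mathcal B)/([\Pi]-1)$. The regular element $\sum_f\dim^+(X_f)[X_f]$ is an eigenvector of this multiplication, with eigenvalue $\dim^+E_{i,k}=|\omega_o(E_{i,k})|$. ∎

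## 5. The category for $G(d,d,n)$

In Sections 5–7 we assume $\delta=0$.

### 5.1. Construction

Consider the invertible object
$$J=E_{1,n_1}\otimes\dots\otimes E_{r,n_r}\otimes\Pi^{m(d-1)}\in\mathcal B_0.$$
It acts on $V$ by $R$. Hence it has order $d$, and $\omega_g(J)=z^{\deg g}$. In particular $\kappa(J)=\dim J=1$. By (4) and (9), its powers have trivial twist and are transparent in $\mathcal B_0$.

Let $A=\bigoplus_{k\in G}J_k$, with $J_k\cong J^{\otimes k}$, be the corresponding algebra. Define
$$\mathcal F=(\mathcal B_0)_A,\qquad\Phi=A\otimes-:\mathcal B_0\to\mathcal F.$$
Give $\mathcal F$ the pivotal structure defined by the descended charge $\kappa$.

For $H\le G$ put $A_H=\bigoplus_{h\in H}J_h$. An $A_H$-module in $\mathcal B$ is an object $M$ with an associative, unital system of isomorphisms $\mu_{M,h}:J_h\otimes M\to M$. For two such modules, $H$ acts on $\operatorname{Hom}_{\mathcal B}(L,M)$ by
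$$h\cdot\alpha=\mu_{M,h}\circ(1\otimes\alpha)\circ\mu_{L,h}^{-1}.$$
If $M$ is a module and $Y\in\mathcal B$, then $M\otimes Y$ is a module through its first factor.

By Lemma 2.1, the stabilizer of $X_f$ under tensoring with the $J_k$ is $G_f$, and $X_f$ and $X_f\otimes\Pi$ lie in different orbits. Since $G_f$ is cyclic, $H^2(G_f,\mathbb C^\times)=0$, and so $X_f$ admits an $A_{G_f}$-module structure. **Choose such a structure $\phi_f=(\phi_{f,h})_{h\in G_f}$ for every $f\in\Psi$.** We remain free to multiply $\phi_f$ by a character of $G_f$.

By Clifford theory for equivariant objects (see [BN]), $\operatorname{Hom}_{\mathcal B}(X_f,-)$ is an equivalence from the $A$-modules supported on the orbit of $X_f$ to $\operatorname{Rep}G_f$. Let $M_{f,\chi}$ correspond to $\chi$. Then the simple objects of $\mathcal F$ are $M_{f,\chi}$ and $M_{f,\chi}\otimes\Pi$ for $(f,\chi)\in\mathcal I$, and
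$$\Phi(X_f)\cong\bigoplus_\chi M_{f,\chi}.$$
Since $\Phi$ is a ribbon functor preserving $\kappa$,
$$\theta_{M_{f,\chi}}=\operatorname{Fr}(f)/\operatorname{Fr}(o),\qquad\omega_{M_{f,\chi}}(\Phi Y)=\omega_f(Y)\quad(Y\in\mathcal B_0).\tag{12}$$

Each $\gamma\in\widehat G$ defines an automorphism of $A$, and hence a ribbon autoequivalence of $\mathcal F$. It preserves $\kappa$ and sends $M_{f,\chi}$ to $M_{f,\gamma\chi}$.

**Lemma 5.1.** *The category $\mathcal F$ is slightly degenerate.*

*Proof.* If $M_{f,\chi}$ is transparent, so are its $\widehat G$-translates, and hence so is $\Phi(X_f)$. Since $\Phi$ is faithful, $X_f$ is transparent in $\mathcal B_0$. Lemma 4.2 gives $f=o$. Conversely, $\Phi(\Pi)$ is transparent and has $\theta^+=-1$. ∎

Identify $K^-(\mathcal F)$ with $K$ by $[M_{f,\chi}]=[f,\chi]$. Let $\mathsf S$ be the operator on $K$ with matrix $(S_{M_x,M_y})_{x,y\in\mathcal I}$. It is invertible and commutes with $\widehat G$. The subspace $K_h$ is the eigenspace on which each $\gamma$ acts by $\gamma(h)$. Therefore $\mathsf SK_h=K_h$.

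It remains to show that $\mathsf S$ is proportional to $\mathbb S$.

### 5.2. Twisted characters

Fix $h\in\Gamma$. For an $A_{\langle h\rangle}$-module $M$ in $\mathcal B$ define
$$\operatorname{ch}_h(M)=\sum_{f\in\Psi^h}\Big(\operatorname{tr}\big(h\mid\operatorname{Hom}_{\mathcal B}(X_f,M)\big)-\operatorname{tr}\big(h\mid\operatorname{Hom}_{\mathcal B}(X_f\otimes\Pi,M)\big)\Big)v_{f'}\ \in V'.$$
This is additive in $M$, and $\operatorname{ch}_h(M\otimes\Pi)=-\operatorname{ch}_h(M)$. For $Y\in\mathcal B$ define an operator on $V'$ by
$$L_h(Y)\,v_{f'}=\operatorname{ch}_h(X_f\otimes Y).$$

**Lemma 5.2.** *We have $\operatorname{ch}_h(M\otimes Y)=L_h(Y)\operatorname{ch}_h(M)$. Consequently $L_h$ is a representation of the algebra $V$ on $V'$.*

*Proof.* Let $U$ be a simple object fixed by $h$. Composition gives
$$\operatorname{Hom}(U,M\otimes Y)=\bigoplus_{X\text{ simple}}\operatorname{Hom}(X,M)\otimes\operatorname{Hom}(U,X\otimes Y).$$
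The element $h$ sends the summand of $X$ to the summand of $J_h\otimes X$. So only fixed $X$ contribute to the trace. For such an $X$, inserting $\mu_{X,h}^{-1}\mu_{X,h}$ shows that $h$ acts by $\alpha\otimes\beta\mapsto(h\cdot\alpha)\otimes(h\cdot\beta)$. Taking traces proves the formula.

Applying the formula to $M=X_f\otimes Y'$ shows that $L_h$ is multiplicative. Finally, $L_h(\mathbf 1)=1$ and $L_h(\Pi)=-1$. ∎

Restricting $A$-modules to $A_{\langle h\rangle}$ gives a linear map $\operatorname{ch}_h:K\to V'$. By construction, $\operatorname{ch}_h(x_{f,h})$ is supported on the orbit of $f'$, and its coefficient at $v_{f'}$ is $1$. Hence $\operatorname{ch}_h$ is injective on $K_h$.

**Lemma 5.3.** *Let $f\in\Omega\cap\Psi^h$. The vector $\operatorname{ch}_h(\mathsf S^{-1}x_{f,h})$ is non-zero, and $V_0$ acts on it through $L_h$ by the character $\omega_f$.*

*Proof.* It is non-zero because $0\neq\mathsf S^{-1}x_{f,h}\in K_h$.

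The vector $\mathsf S^{-1}[f,\chi]$ is a multiple of the primitive idempotent of $K$ belonging to $\omega_{M_{f,\chi}}$. By (12), for $Y\in\mathcal B_0$, multiplication by $[\Phi Y]$ acts on it by $\omega_f(Y)$. The same therefore holds for $\mathsf S^{-1}x_{f,h}$. Since $M\otimes_A\Phi(Y)\cong M\otimes Y$, Lemma 5.2 gives the claim. ∎

## 6. Determination of $L_h$

**Lemma 6.1.** *Let $(B_\alpha)$ and $(C_\alpha)$ be finite families of complex square matrices such that $|B_\alpha|=|C_\alpha|$ and $Q=\sum_\alpha|C_\alpha|$ is irreducible. Suppose that, for all $\alpha$,*
$$B_\alpha v=\lambda_\alpha v,\qquad C_\alpha w=\lambda_\alpha w,\qquad|C_\alpha|\,|w|=|\lambda_\alpha|\,|w|,$$
*where $v\ne0$ and $w$ has no zero coordinate. Then there is an invertible diagonal matrix $D$ with $B_\alpha=DC_\alpha D^{-1}$ for all $\alpha$.*

*Proof.* The Perron–Frobenius eigenvalue of $Q$ is $\rho=\sum_\alpha|\lambda_\alpha|$, with eigenvector $|w|$. The triangle inequality gives $Q|v|\ge\rho|v|$. Pairing with a positive left eigenvector of $Q$ shows that equality holds. After rescaling $v$, we thus have $|v|=|w|$.

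If $\lambda_\alpha=0$, then $B_\alpha=C_\alpha=0$. Otherwise, equality holds in the triangle inequality in every row of $B_\alpha v=\lambda_\alpha v$ and of $C_\alpha w=\lambda_\alpha w$. So the numbers
$$\frac{(B_\alpha)_{xy}\,v_y}{\lambda_\alpha v_x}\qquad\text{and}\qquad\frac{(C_\alpha)_{xy}\,w_y}{\lambda_\alpha w_x}$$
are non-negative reals. They have the same absolute value, so they are equal. Take $D=\operatorname{diag}(v_x/w_x)$. ∎

**Proposition 6.2.** *The structures $\phi_f$ can be chosen so that, simultaneously for all $h\in\Gamma$,*
$$L_h(Y)\,P'^{-1}v_{g'}=\omega_g(Y)\,P'^{-1}v_{g'}\qquad(Y\in V,\ g\in\Psi^h).$$

*Proof.* Start with arbitrary $\phi_f$, and fix $h\in\Gamma$ of order $s$.

*Step 1: absolute values of the entries.* Consider an $(i,l)$-move $f\to g$ with moving set $I$. The group $G_f\cap G_g$ acts on the one-dimensional space
$$\operatorname{Hom}\big(X_g\oplus (X_g\otimes\Pi),\ X_f\otimes E_{i,l}\big)$$
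by a character $\eta$. If $h$ fixes $f$ and $g$, then
$$L_h(E_{i,l})_{g',f'}=\eta(h)\,(\mathsf E_{i,l})_{g,f}.$$
In this case $I$ is stable under $h$, by its uniqueness. Hence $L_h(E_{i,l})=0$ unless $s\mid l$. Moreover, the $(i,sk)$-moves between elements of $\Psi^h$ correspond bijectively to the $(i,k)$-moves in $\Psi'$. Therefore the matrices
$$B_{i,k}=(-1)^{(s-1)k}L_h(E_{i,sk}),\qquad C_{i,k}=\mathsf E'_{i,k}\qquad(1\le k\le n_i')$$
satisfy $|B_{i,k}|=|C_{i,k}|$. The matrix $\sum_{i,k}|C_{i,k}|$ is irreducible by §4.3.

*Step 2: an extremal eigenvector.* Choose $f\in\Omega\cap\Psi^h$ such that $f'$ is an interval symbol. This is possible by Lemma 2.1, because translates of interval symbols are interval symbols.

Since $V$ is commutative and semisimple, the vector of Lemma 5.3 is a sum of eigenvectors of $L_h(V)$ with distinct characters. Let $v$ be a non-zero one, with character $\omega_g$. Then $\omega_g=\omega_f$ on $V_0$, so $g\in f+G$ by Lemma 4.2. In particular, $g\in\Psi^h$ and $g'$ is an interval symbol.

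For every $g\in\Psi^h$ we have
$$\prod_{b\in g_i}(1-tz^b)=\prod_{b\in g_i'}(1-t^sz'^{\,b}).\tag{13}$$
By (10), this means
$$\omega_g(E_{i,sk})=(-1)^{(s-1)k}\omega'_{g'}(E'_{i,k}),\qquad\omega_g(E_{i,l})=0\ \text{ if }s\nmid l.\tag{14}$$
So the eigenvalue of $B_{i,k}$ on $v$ equals the eigenvalue of $C_{i,k}$ on $w=P'^{-1}v_{g'}$. Lemma 4.3 for the reduced data supplies the remaining hypotheses of Lemma 6.1. We obtain an invertible diagonal matrix $D_h=\operatorname{diag}(D_h(f))_{f\in\Psi^h}$ with
$$B_{i,k}=D_hC_{i,k}D_h^{-1}\qquad\text{for all }i,k.\tag{15}$$

*Step 3: compatibility between different $h$.* Fix $f_*\in\Psi^\Gamma$, and rescale each $D_h$ so that $D_h(f_*)=1$.

Consider any move $f\to g$, with $I$ and $\eta$ as in Step 1 and $\nu$ as in (11). Let $h\in G_f\cap G_g$ have order $s$. The reduced move has the same value of $\nu$. Comparing entries in (15) gives
$$\frac{D_h(g)}{D_h(f)}=\eta(h)\,(-1)^{|I|-|I|/s}\,(-1)^{(n_i-n_i/s)\nu}
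=\eta(h)\operatorname{sgn}(h\mid I)\operatorname{sgn}(h\mid f_i)^\nu.$$
Here $\operatorname{sgn}$ is the sign of the permutation induced by $h$. The right side is a character of $G_f\cap G_g$.

Any $f\in\Psi$ can be reached from $f_*$ by moves within $\Psi^{G_f}$: apply §4.3 to the data reduced by $G_f$. Multiplying the displayed identities along such a path shows that $h\mapsto D_h(f)$ is a character of $G_f$.

We may therefore replace each $\phi_{f,h}$ by $D_h(f)\phi_{f,h}$. This replaces $L_h$ by $D_h^{-1}L_hD_h$. For the new structures and every $h$,
$$L_h(E_{i,sk})=(-1)^{(s-1)k}\mathsf E'_{i,k},\qquad L_h(E_{i,l})=0\ \text{ if }s\nmid l.$$
By (14), the proposition holds for $Y=E_{i,l}$. By (10), these elements separate the characters of the semisimple algebra $V$, so they generate it. ∎

## 7. End of the proof of Theorem A

Choose the $\phi_f$ as in Proposition 6.2, and label the $M_{f,\chi}$ accordingly. Fix $h\in\Gamma$.

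**Identifying $K_h$ with $W'$.** For $g\in\Psi^h$, Lemma 2.1 gives $\omega_g(J)=z^{\deg g}=z'^{\,\deg g'}$. This is the eigenvalue of $R'$ on $P'^{-1}v_{g'}$. Hence $L_h(J)=R'$.

Since $\Phi(J)\cong\mathbf 1$, every $M\in\mathcal F$ satisfies $M\otimes J\cong M$. So $\operatorname{ch}_h(x_{f,h})$ is $R'$-invariant by Lemma 5.2. It is supported on the orbit of $f'$ and has coefficient $1$ at $v_{f'}$. It therefore equals $w_{f'}$. Thus $\operatorname{ch}_h|_{K_h}=\iota_h$.

**The matrix up to a diagonal factor.** Put $\mathsf S_h=\iota_h\mathsf S\iota_h^{-1}\in GL(W')$. By Lemma 5.3, $V_0$ acts on $\mathsf S_h^{-1}w_{f'}$ by $\omega_f$. By Proposition 6.2 and Lemma 4.2, this vector lies in the span of the vectors $P'^{-1}v_{f'+k}$.

So $P'\mathsf S_h^{-1}w_{f'}$ is an element of $W'$ supported on the orbit of $f'$. It is therefore a multiple of $w_{f'}$. Consequently
$$\mathsf S_h=\Delta_hP'\quad\text{on }W',$$
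where $\Delta_h$ is invertible and diagonal in the basis $(w_{f'})$.

**The diagonal factor.** In Lemma 3.1 for $\mathcal F$, the objects $Y$ and $Y\otimes\Pi$ contribute equally. By (12) there is thus a scalar $\beta$ with
$$\mathsf S\,\mathbb T^{-1}\mathsf S=\beta\,\mathbb T\,\mathsf S\,\mathbb T\quad\text{on all of }K.$$
Restrict this relation to $K_h$. Since $T'$ commutes with $\Delta_h$, relation (3) for the reduced data gives
$$\Delta_hP'T'^{-1}\Delta_hP'=\beta\,\Delta_hT'P'T'=\beta\,\Delta_hP'T'^{-1}P'.$$
Cancelling invertible factors yields $\Delta_h=\beta$. This scalar is the same for all $h$, so $\mathsf S=\beta\,\mathbb S$ by (6). Since $S_{\mathbf 1,\mathbf 1}=1$, we have $\beta=1/\mathbb S_{o,o}$. Together with (12) and Lemma 5.1, this proves part (2).

**Structure constants.** We have $\mathbb S_{o,t}=\mathbb S_{o,o}\dim M_t\ne0$. The characters of $K$ are $[M_x]\mapsto\mathbb S_{x,t}/\mathbb S_{o,t}$. Since $\mathbb S$ is unitary, the structure constants of $K$ are the numbers $N_{x,y}^w$. Thus
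$$N_{x,y}^w=[M_x\otimes M_y:M_w]-[M_x\otimes M_y:M_w\otimes\Pi]\in\mathbb Z.\tag{16}$$
At most one of the two terms is non-zero, because $\kappa(M_w\otimes\Pi)=-\kappa(M_w)$. So the $|N_{x,y}^w|$ are the structure constants of $\operatorname{Gr}(\mathcal F)/([\Pi]-1)$. This proves part (3). ∎

## 8. Proof of Theorem B

Formula (16), with at most one non-zero term, also holds for $\delta=1$. The proof is the same, using the unitarity of $\mathbb S$ from [Ma, Cu].

Consider the following condition.

$(*)$ *The category $\mathcal F$ has a charge $\sigma$ with values $\pm1$ and with $\sigma(\Pi)=-1$.*

By (16), signs $\sigma_x$ satisfy (1) exactly when $\sigma(M_x\otimes\Pi^\epsilon)=(-1)^\epsilon\sigma_x$ is a charge. So (1) is equivalent to $(*)$.

Given $(*)$, the simple objects with $\sigma=1$ span a fusion subcategory $\mathcal F^{\rm ev}$ with $\mathcal F\simeq\mathcal F^{\rm ev}\boxtimes\mathrm{sVec}$. It is non-degenerate because $\mathcal F$ is slightly degenerate. Conversely, such a product decomposition gives $\sigma$. So (2) is also equivalent to $(*)$.

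**(3) implies $(*)$.** Choose numbers $t_i$ with $t_i^d=(-1)^{n_i-1}$. Then
$$\sigma\big(X(a^1)\boxtimes\dots\boxtimes X(a^r)\boxtimes\Pi^\epsilon\big)=(-1)^\epsilon\prod_it_i^{|a^i|}$$
is a charge on $\mathcal A$. It is trivial on each $\varepsilon_i\otimes\Pi^{n_i-1}$, so it descends to $\mathcal B$. We need it to take values $\pm1$ on $\mathcal B_0$. For $\delta=0$ we also need
$$\sigma(J)=(-1)^{m(d-1)}\prod_it_i^{n_i}=1.$$
There are three cases.

* *$d$ is odd.* Take $t_i=(-1)^{n_i-1}$. Both requirements hold.
* *$d$ is even and every $n_i<d$ is odd.* Take $t_i=\pm1$ if $n_i<d$, and $t_i=q$ if $n_i=d$. In the latter case $d$ divides $|a^i|$, so $\sigma$ takes values $\pm1$. Changing the sign of one $t_i$ with $n_i<d$ changes the sign of $\sigma(J)$, so we can arrange $\sigma(J)=1$.
* *$d$ and all $n_i$ are even.* Then $\delta=0$. Take all $t_i=q$. On $\mathcal B_0$ the sum $\sum_i|a^i|$ is divisible by $d$, so $\sigma=\pm1$ there. Also $\sigma(J)=(-1)^mq^{md}=1$.

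**$(*)$ implies (3).** Suppose that $d$ is even, $n_1$ is odd, and $n_2<d$ is even. The object $Y=E_{1,1}\otimes E_{2,1}^*$ is simple and lies in $\mathcal B_0$.

The first component of its label is $\{p_1,\dots,p_1+n_1-2\}\cup\{p_1+n_1\}$. This set is either a proper cyclic interval, or it consists of two maximal runs of different lengths $n_1-1$ and $1$. Either way its stabilizer is trivial. So $Y$ remains simple in $\mathcal F$.

By Lemma 4.1 and (8), for $i=1,2$ the object $E_{i,1}^{\otimes d}$ contains $\varepsilon_i$, which is isomorphic to $\Pi^{n_i-1}$ in $\mathcal B$. Hence $Y^{\otimes d}$ contains $\Pi^{n_1-n_2}=\Pi$. A charge as in $(*)$ would give $-1=\sigma(\Pi)=\sigma(Y)^d=1$, a contradiction. ∎

## 9. Examples

**Example 9.1 (dihedral groups).** Let $d\ge4$ be even and $(n_1,n_2)=(d-2,2)$. There is one orbit with non-trivial stabilizer. It is represented by $f_2=\{0,d/2\}$ and $f_1=G\setminus f_2$.

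For $h=d/2$ we have $V'\cong\operatorname{End}(\mathbb C^{d/2})$, and $W'$ is spanned by the identity. So $P'=1$ on $W'$. Formula (1) gives the diagonal and off-diagonal entries
$$\frac{1-(-1)^{d/2}}{2d}\pm\frac12$$
for the two characters attached to $f$. These are the entries of Lusztig's dihedral Fourier matrix [Lu].

**Example 9.2 (a family of $G(4,4,8)$).** Let $d=4$ and $(n_i)=(2,2,2,2)$. The $328$ symbols form $80$ free orbits and $4$ orbits with stabilizer of order $2$. So the family has $88$ characters.

The symbol with all $f_i=\{0,2\}$ has $\operatorname{Fr}(f)=-1$. Completing $\mathbb S^0$ by the identity on $K_2$ would therefore violate $(\mathbb S\mathbb T)^3=1$. Formula (1) instead puts on $K_2$ the Fourier matrix of the four-element family of the Weyl group $D_4=G(2,2,4)$. By Theorem B, the resulting datum comes, up to signs, from an ordinary non-degenerate braided pivotal fusion category of rank $88$.

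## References

[AS] H. H. Andersen, C. Stroppel, *Fusion rings for quantum groups*, Algebr. Represent. Theory 17 (2014).

[Ba] P. Bantay, *Simple current extensions and mapping class group representations*, arXiv:hep-th/9611124.

[BK] B. Bakalov, A. Kirillov Jr., *Lectures on tensor categories and modular functors*, AMS, 2001.

[BN] S. Burciu, S. Natale, *Fusion rules of equivariantizations of fusion categories*, J. Math. Phys. 54 (2013).

[BR] C. Bonnafé, R. Rouquier, *An asymptotic cell category for cyclic groups*, arXiv:1708.09730.

[Br] A. Bruguières, *Catégories prémodulaires, modularisations et invariants des variétés de dimension 3*, Math. Ann. 316 (2000).

[Cu] M. Cuntz, *Fusion algebras for imprimitive complex reflection groups*, J. Algebra 311 (2007), 251–267.

[EGNO] P. Etingof, S. Gelaki, D. Nikshych, V. Ostrik, *Tensor categories*, AMS, 2015.

[FSS] J. Fuchs, A. N. Schellekens, C. Schweigert, *A matrix $S$ for all simple current extensions*, Nucl. Phys. B 473 (1996).

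[GW] T. Gannon, M. A. Walton, *On fusion algebras and modular matrices*, arXiv:q-alg/9709039.

[KO] A. Kirillov Jr., V. Ostrik, *On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories*, Adv. Math. 171 (2002).

[La1] A. Lacabanne, *Fourier matrices for $G(d,1,n)$ from quantum general linear groups*, arXiv:2011.11332.

[La2] A. Lacabanne, *Slightly degenerate categories and $\mathbb Z$-modular data*, Int. Math. Res. Not. (2021).

[LTV] A. Lacabanne, D. Tubbenhauer, P. Vaz, *On Hecke and asymptotic categories for a family of complex reflection groups*, Port. Math. 83 (2026), 35–105.

[Lu] G. Lusztig, *Exotic Fourier transform*, Duke Math. J. 73 (1994), 227–241.

[Ma] G. Malle, *Unipotente Grade imprimitiver komplexer Spiegelungsgruppen*, J. Algebra 177 (1995).

[Mü] M. Müger, *Galois theory for braided tensor categories and the modular closure*, Adv. Math. 150 (2000).

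[RT] L. Rogel, U. Thiel, *The center of the asymptotic Hecke category and unipotent character values*, arXiv preprint (2023).

[Wi] H. Wielandt, *Unzerlegbare, nicht negative Matrizen*, Math. Z. 52 (1950).
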